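\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Fractional Logarithm along General Dimension Paths]
{A Law of Fractional Logarithm for Sample Covariance Matrices
along General Dimension Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

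\begin{abstract}
Consider the northwest $M_N$-by-$N$ rectangles of an infinite array of
independent standardized real or complex entries, with tails dominated by a
variable of finite fourth moment. We find the almost-sure limsup, liminf, and
cluster sets of the edge-normalized largest eigenvalue for every nondecreasing
$M_N$ that exceeds a fixed power of $\log\log N$. Nothing is assumed about the
increments or the aspect ratio. The normalizing logarithm is that of an
intrinsic length of the path. A corresponding law holds for nonmonotone
sequences of shapes, and in particular over a two-dimensional cone, where the
constants change. The fourth moment is necessary for identically distributed
entries when $M_N\asymp N$, and the law fails for Gaussian entries when
$M_N=o(\log\log N)$. Decorrelation comes from a revealment inequality for
bidiagonalization. Universality comes from a row replacement with relative
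error that uses no local law.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(x_{ij})_{i,j\ge1}$ be an infinite random array. For a \emph{shape}
$z=(m,n)$, let $X_z$ be its northwest $m$-by-$n$ rectangle, and put
\begin{gather*}
 \lambda(z)=\|X_z\|^2,\qquad \mu(z)=(\sqrt m+\sqrt n)^2,\\
 \sigma(z)=(\sqrt m+\sqrt n)(m^{-1/2}+n^{-1/2})^{1/3},\qquad
 \chi(z)=\frac{\lambda(z)-\mu(z)}{\sigma(z)}.
\end{gather*}
This paper determines the almost-sure extremes of $\chi$ along a sequence of
shapes. The sequence enters the answer through one quantity, the number of
correlation cells that it visits.

The first law of fractional logarithm is due to Paquette and Zeitouni
\cite{PZ}, who found the limsup for GUE minors. The liminf was found by
Baslingker, Basu, Bhattacharjee, and Krishnapur \cite{BBBKlfl}. Bao, Cipolloni,
Erd\H{o}s, Henheik, and Kolupaiev treated Wigner minors \cite{BCEHK}, and Bao
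and Xu treated Gaussian $\beta$ corners \cite{BX}. The closest result to ours
is that of Yang \cite[Theorem 1.1]{Yang}, which builds on \cite{YangW}. It
concerns $\chi(M_N,N)$ for complex entries with all moments uniformly bounded,
when $M_N$ is nondecreasing, its increments are bounded, and $M_N/N$ has a
positive finite limit. We remove the last two conditions, reduce the moment
assumption to order four, and include real entries. Four moments are what the
first-order almost-sure limit already requires \cite{YBK,CP}.

The normalization can be guessed as follows. If $p=\min(m,n)$, then $\chi$
decorrelates when either dimension changes by a proportion $p^{-1/3}$. A
sequence visiting $K$ cells of this size should make about $K$ independent
trials. The Tracy--Widom tail exponents are $2\beta t^{3/2}/3$ and
$\beta t^3/24$. Equating them with $\log K$ produces the constants
\[
 A_\beta=\Big(\frac3{2\beta}\Big)^{2/3},\qquad
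 B_\beta=\Big(\frac{24}\beta\Big)^{1/3}.
\]

\subsection*{Main theorem}

The entries are independent. Either they are real, and $\beta=1$, or they are
complex with $\E x_{ij}^2=0$, and $\beta=2$. For some random variable
$\xi\ge0$ we assume
\begin{equation}\label{eq:A}
 \E x_{ij}=0,\quad \E|x_{ij}|^2=1,\quad
 \Prob(|x_{ij}|>u)\le\Prob(\xi>u)\ \ (u>0),\quad \E\xi^4<\infty.
\end{equation}
This covers identically distributed entries with a finite fourth moment. It
also covers all standardized arrays with uniformly bounded moments of some
order greater than four.

\begin{thm}[Law of fractional logarithm along a path]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Assume
\eqref{eq:A}. Let $(M_N)$ be a nondecreasing sequence of positive integers with
$M_N\ge(\log\log N)^{C_0}$ for large $N$. Put $\chi_N=\chi(M_N,N)$,
$p_N=\min(M_N,N)$, and
\begin{equation}\label{eq:h}
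 h_N=\log\Big(1+\sum_{n<N}
 \min\Big\{1,\ p_n^{1/3}\log\frac{(n+1)M_{n+1}}{nM_n}\Big\}\Big).
\end{equation}
Then, almost surely,
\[
 \limsup_{N\to\infty}\frac{\chi_N}{h_N^{2/3}}=A_\beta,\qquad
 \liminf_{N\to\infty}\frac{\chi_N}{h_N^{1/3}}=-B_\beta,
\]
and the cluster sets in $\R$ of these two sequences are $[0,A_\beta]$ and
$[-B_\beta,\infty)$, respectively.
\end{thm}

For $\alpha>0$, formula \eqref{eq:h} gives
\[
 h_N\sim\begin{cases}
 \frac13\min(\alpha,1)\log N,& M_N=N^{\alpha+o(1)},\\
 \min(\frac13+\alpha,1)\log N,& M_N=\lceil\exp(N^\alpha)\rceil,\\
 (1+\frac\alpha3)\log\log N,& M_N=\lceil(\log 3N)^\alpha\rceil.
 \end{cases}
\]
The first line with $\alpha=1$ and $\beta=2$ contains
\cite[Theorem 1.1]{Yang}.

Theorem~\ref{thm:main} is a case of a result that needs no monotonicity. A
\emph{box} with corner $(u,v)$ is a set $[u,2u)\times[v,2v)$, where $u,v$ are
powers of two. Cutting each side into $\lceil\min(u,v)^{1/3}\rceil$ equal
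half-open intervals divides the box into \emph{cells}.

\begin{thm}[Arbitrary sequences of shapes]\label{thm:shapes}
Assume \eqref{eq:A} and put $c_0=10^{-5}$. Let $z_N=(m_N,n_N)$ be a sequence of
shapes, let $p_N=\min(m_N,n_N)$, and let $K_N$ be the number of cells meeting
$\{z_1,\dots,z_N\}$. Suppose that $K_N\to\infty$, that $\log K_N\le p_N^{c_0}$
for large $N$, and that both of the following hold.
\begin{enumerate}
\item[(a)] Both coordinates are nondecreasing, or $m_N\asymp n_N$, or
$\E\xi^4\log(2+\xi)<\infty$.
\item[(b)] The entries are identically distributed, or
$\log\log\max_{k\le N}p_k=o(\log K_N)$ along a subsequence.
\end{enumerate}
Then the conclusions of Theorem~\ref{thm:main} hold with $\chi_N=\chi(z_N)$ and
$h_N=\log K_N$.
\end{thm}

For example, list all shapes with $n\le m\le2n$ in order of increasing $n$.
Then $K_N\asymp n_N^{2/3}$. Under \eqref{eq:A} alone we obtain, almost surely,
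\[
 \limsup_{n\to\infty}\max_{n\le m\le2n}\frac{\chi(m,n)}{(\log n)^{2/3}}
 =\beta^{-2/3},\qquad
 \liminf_{n\to\infty}\min_{n\le m\le2n}\frac{\chi(m,n)}{(\log n)^{1/3}}
 =-\Big(\frac{16}\beta\Big)^{1/3}.
\]

Neither the moment condition nor the growth condition can be dropped.

\begin{prop}[Sharpness]\label{prop:sharp}
Let $(M_N)$ be nondecreasing, and define $\chi_N,h_N$ as in
Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $M_N\asymp N$ and the entries are independent and identically
distributed with $\E|x_{11}|^4=\infty$, then $\limsup N^{-2/3}\chi_N=\infty$
almost surely.
\item If the entries are standard Gaussian and $M_N=o(\log\log N)$, then
$\chi_N/h_N^{2/3}\to0$ almost surely.
\end{enumerate}
\end{prop}

The range of $M_N$ between $\log\log N$ and $(\log\log N)^{C_0}$ is not decided
here.

\paragraph{Gaussian decorrelation.}
Slightly more than $p^{1/3}$ steps of bidiagonalization from a random vector
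nearly determine $\chi$. They reveal only about a proportion $p^{-2/3}$ of the
matrix. A Gaussian version of the Schramm--Steif inequality \cite{SS} then
shows that covariances decay like the inverse square of the distance between
cells. This holds in both symmetry classes, whether or not one rectangle
contains the other. Our analysis of the bidiagonal model follows
Ram\'irez--Rider--Vir\'ag \cite{RRV} and Ledoux--Rider \cite{LR}. It gives tails
with sharp constants uniformly in the aspect ratio; for bounded ratios see
\cite{BBBK}. The increment estimate adapts the martingale argument of
\cite{BCEHK} and \cite[Lemma 7.2]{Yang}.

\paragraph{Comparison with a barrier.}
Like \cite{Yang}, we compare one smooth function of a whole family of
rectangles. We use a soft maximum, as in \cite{Ch}, and replace entire rows, as
in \cite{PY}. The isolation of large entries comes from the fixed-size
universality theorems of \cite{LY,DY}. In place of a local law, we build into
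the observable a barrier made of resolvents at a real point above the spectrum,
in the spirit of \cite{BSS,SV}. The barrier is monotone under the addition of a
row. The comparison therefore supplies its own a priori bounds.

\paragraph{Organization of the proof.}
Section~\ref{sec:prelim} contains the preliminaries and
Section~\ref{sec:gauss} the Gaussian estimates. Section~\ref{sec:comp} proves
the comparison. Section~\ref{sec:cells} bounds excursions within a cell, and
Section~\ref{sec:proof} completes the proofs. Appendix~\ref{app} analyzes the
bidiagonal model.

\paragraph{Notation.}
The letter $W$ denotes a standard Gaussian array of the same type as $X$ and
independent of it. A superscript, as in $\chi^W$, specifies the array. We write
$\|\cdot\|$ for the operator norm and $\|\cdot\|_k$ for the $L^k$ norm. The
constants $c,C$ depend at most on the law of $\xi$, except in
Section~\ref{sec:proof}, where they may also depend on the sequence.

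\section{Normalization and probabilistic preliminaries}\label{sec:prelim}

\subsection{Edge normalization and cells}

For a shape $(m,n)$ put $s=\sqrt{mn}$ and $\ell=(mn/\mu)^{1/3}$. With
$p=\min(m,n)$ and $q=\max(m,n)$, we have
\begin{equation}\label{eq:scales}
 \mu=\sigma^2\ell,\quad s=\sigma\ell^2,\quad \ell\asymp p^{1/3},\quad
 \sigma\asymp q^{1/2}p^{-1/6},\quad \partial_m\mu=\sqrt{\mu/m}.
\end{equation}
Transposition preserves $\chi$, the cells, and \eqref{eq:A}. For integers
$p\le q$ let
\begin{gather*}
 \cD(p,q)=\{(m,n):q/2\le m\le2q,\ p\le n\le2p,\ m\ge n\},\\
 d(z,z')=p^{1/3}\max\big(|m-m'|/q,\ |n-n'|/p\big).
\end{gather*}
Intervals are closed and may be unbounded. We write $I^{+r}$ for the closed
$r$-neighborhood of $I$, and $I^{-r}$ for the set of points whose
$r$-neighborhood lies in $I$. When a family $\cZ$ of shapes is given,
$\cA_X(I)$ is the event that $\chi^X(z)\in I$ for some $z\in\cZ$.

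\begin{lem}[Cells along a path]\label{lem:length}
If $z_N=(M_N,N)$ with $M_N$ nondecreasing, then \eqref{eq:h} satisfies
$h_N=\log K_N+O(1)$.
\end{lem}
\begin{proof}
Call the $n$th summand in \eqref{eq:h} the length of step $n$. The steps inside
one cell have total length $O(1)$, and the path leaves each cell at most once.
Thus $e^{h_N}\le CK_N$. Conversely, split the path greedily into stretches of
length less than one, separated by single steps. There are at most $e^{h_N}$
stretches. Along one that starts at $z_n$, each coordinate grows by a factor at
most $\exp(p_n^{-1/3})$, so the stretch meets $O(1)$ cells.
\end{proof}

\subsection{Concentration inequalities}

Let $Y_i$ be independent centered vectors in a finite-dimensional real normed
space, with $\|Y_i\|\le U$, and put $Z=\|\sum Y_i\|$. Suppose
$V\ge U\E Z+\sup_{\|f\|_*\le1}\sum\E f(Y_i)^2$. Talagrand's inequality
\cite[Theorem 1.4]{Tal}, with the usual contraction bound for its variance
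term, states that
\begin{equation}\label{eq:tal}
 \Prob(|Z-\E Z|\ge u)\le
 C\exp\Big(-\frac{cu}U\log\Big(1+\frac{uU}V\Big)\Big).
\end{equation}
By Lata\l a's theorem \cite{Lat}, an $m$-by-$n$ matrix with independent
centered entries of bounded fourth moments has expected norm
$O(\sqrt m+\sqrt n)$. For a standard Gaussian vector $g$ we use
\begin{equation}\label{eq:hw}
 \Prob(|g^*Ag-\Tr A|>u\|A\|_{\HS})\le Ce^{-cu}.
\end{equation}
Finally, let $w_i\ge0$ be independent, with mean one and bounded second
moments. Then $\E e^{\theta(1-w_i)}\le e^{C\theta^2}$ for $\theta>0$, and
Doob's inequality gives
\begin{equation}\label{eq:lower}
 \Prob\Big(\max_{k\le r}\sum_{i\le k}(1-w_i)>u\Big)\le e^{-cu^2/r}.
\end{equation}

\subsection{Two estimates for Gaussian chaos}

We identify the $r$th Wiener chaos isometrically with the symmetric
$r$-tensors. The first lemma carries the argument of \cite{SS} over to linear
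queries.

\begin{lem}[Revealment]\label{lem:reveal}
Let $G$ be a standard Gaussian vector in a real Euclidean space. An algorithm
with independent auxiliary randomness reveals the projections of $G$ on
finitely many mutually orthogonal subspaces, each chosen from the information
already available. Let $\cF$ be generated by the run, and let $P$ be the
projection on the sum of the subspaces. For $f\in L^2(\cF)$ and $r\ge1$, the
$r$th chaos component $f_r$ of $\E[f\mid G]$ satisfies
\[
 \|f_r\|_2^2\le r\,\|\E P\|\,\|f\|_2^2.
\]
\end{lem}
\begin{proof}
Let $\tau$ be the tensor of $f_r$. Given $\cF$, the vector $(I-P)G$ is standard
Gaussian on the range of $I-P$. As a polynomial in this vector, $f_r$ has $r$th
chaos tensor $(I-P)^{\otimes r}\tau$. Hence
$\E[f_r^2\mid\cF]\ge\E[f_r\mid\cF]^2+|(I-P)^{\otimes r}\tau|^2$. The operator
$I-(I-P)^{\otimes r}$ is at most the sum of the copies of $P$ acting on the $r$
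slots. Taking expectations gives
$\|\E[f_r\mid\cF]\|_2^2\le r\|\E P\|\|f_r\|_2^2$. Now apply Cauchy--Schwarz to
$\|f_r\|_2^2=\E\big[f\,\E[f_r\mid\cF]\big]$.
\end{proof}

\begin{lem}[Deletion of rows]\label{lem:delete}
Let $f$ belong to the $r$th chaos of a standard Gaussian matrix with $m$ rows,
where $r\ge1$. Suppose $f$ is invariant under left multiplication by real
orthogonal matrices. For $j<m$,
\[
 \|\E[f\mid\text{first $m-j$ rows}]\|_2^2
 \le\exp\Big(-\frac{jr}{2m+3r}\Big)\|f\|_2^2.
\]
\end{lem}
\begin{proof}
Regard a complex matrix as a real one with twice as many columns. The
conditional expectation is again invariant and in the $r$th chaos, so it
suffices to take $j=1$. Normalize the tensor $\tau$ of $f$. Its squared
coordinates form a probability measure on words of $r$ matrix positions. Under
this measure let $N_i$ count the letters in row $i$. The required ratio of
squared norms is $\Prob(N_m=0)$. The $N_i$ are exchangeable and sum to $r$, so
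$\E N_1=r/m$ and $\E N_1N_2\le(r/m)^2$.

Let $D_{ab}$ be the sum over all slots of the matrix unit $e_ae_b^{\mathsf T}$
acting on the row index. A rotation by $\pi/4$ fixes $\tau$ and conjugates
$D_{11}-D_{22}$ to $D_{12}+D_{21}$. By Cauchy--Schwarz,
$|D_{12}\tau|^2\le\E[(N_1+1)N_2]$. Therefore
\[
 \E(N_1-N_2)^2=|(D_{12}+D_{21})\tau|^2\le4\E[(N_1+1)N_2].
\]
This gives $\E N_1^2\le3(r/m)^2+2r/m$, and hence
$\Prob(N_1>0)\ge(\E N_1)^2/\E N_1^2\ge r/(2m+3r)$.
\end{proof}

\section{Gaussian tail estimates, increments, and decorrelation}
\label{sec:gauss}

In this section the array is $W$.

\subsection{Estimates at a fixed matrix size}

Let $z=(m,n)$ with $m\ge n$. Start from a uniform unit vector $v_1$,
independent of $W$. Golub--Kahan bidiagonalization constructs orthonormal
sequences $(u_j)$, $(v_j)$ with
\[
 W_zv_j=a_ju_j+b_{j-1}u_{j-1},\qquad W_z^*u_j=a_jv_j+b_jv_{j+1},\qquad
 b_0=b_n=0.
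\]
The variables $\beta a_j^2$ and $\beta b_j^2$ are independent and chi-square,
with $\beta(m-j+1)$ and $\beta(n-j)$ degrees of freedom \cite{DE}. Define
$\chi^{(k)}$ like $\chi$, with $W_z$ restricted to the span of
$v_1,\dots,v_k$ and with the same $\mu,\sigma$. The next lemma is proved in
Appendix~\ref{app}.

\begin{lem}[One Gaussian matrix]\label{lem:one}
Let $m\ge n$, $1\le L\le n^{1/100}$, and $k=\lceil L^2\ell\rceil$. On an
extended probability space there is a variable $\Theta_L$, whose law depends
only on $L$ and $\beta$, such that the following hold with probability at least
$1-Ce^{-cL}$.
\begin{enumerate}
\item $|\chi|\le L$, $|\chi-\chi^{(k)}|\le1$, and $|\chi-\Theta_L|\le2$.
\item The matrix $R=(\mu+4L\sigma-W_z^*W_z)^{-1}$ satisfies
\[
 \Tr R^2\le C\sigma^{-2},\qquad
 \sqrt{n/\mu}-CL/\sigma\le\Tr R\le\tfrac{10}9\sqrt{n/\mu}\le\tfrac59.
\]
\end{enumerate}
\end{lem}

\begin{cor}[Tails for all aspect ratios]\label{cor:tails}
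Fix $\epsilon>0$, and let $I$ be an interval with
$[t,(1+\epsilon)t]\subset I\subset[t,\infty)$. As $t\to\infty$, uniformly over
shapes with $\min(m,n)\ge t^{400}$,
\[
 \log\Prob(\chi\in I)\sim-\tfrac{2\beta}3t^{3/2},\qquad
 \log\Prob(-\chi\in I)\sim-\tfrac\beta{24}t^3.
\]
\end{cor}
\begin{proof}
By \cite{RRV}, $\chi(n,n)$ converges in law to a continuous variable
$\mathrm{TW}_\beta$ whose tails have these logarithmic asymptotics. Compare the
given shape with $(n,n)$ through $\Theta_L$, where $L=t^4$, and let
$n\to\infty$. For every interval $I$ this gives
\[
 \Prob(\mathrm{TW}_\beta\in I^{-4})-Ce^{-ct^4}\le\Prob(\chi\in I)
 \le\Prob(\mathrm{TW}_\beta\in I^{+4})+Ce^{-ct^4}.\qedhere
\]
\end{proof}

\subsection{Eigenvalue increments}

\begin{lem}[One added row]\label{lem:step}
Let $(m,n)$ be any shape and $p=\min(m,n)$. Let $w$ be the squared modulus of
the product of the next row with a unit top eigenvector of $W_z^*W_z$. Then
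\[
 \Delta:=\lambda(m+1,n)-\lambda(m,n)\ge w\sqrt{\mu/m}-\sigma e,
\]
where $e\ge0$ and $\|e\|_k\le Ck^2\ell/m$ for $1\le k\le p^{1/200}$.
\end{lem}
\begin{proof}
Let $e$ be the smallest nonnegative value for which the inequality holds. Since
$\Delta\ge w$, always $e\le w\ell^2/m$. Fix $1\le L\le p^{1/100}$, and put
$E=\mu+4L\sigma$ and $R=(E-W_z^*W_z)^{-1}$. Outside probability $Ce^{-cL}$,
\[
 \lambda\le\mu+L\sigma,\quad \Tr R^2\le C\sigma^{-2},\quad
 \Tr R\ge1-\sqrt{m/\mu}-CL/\sigma,\quad w\le L.
\]
For $m\ge n$ the first three bounds are Lemma~\ref{lem:one}. For $m<n$ apply
that lemma to $W_z^*$. The $n-m$ zero eigenvalues add
$(\sqrt n-\sqrt m)/\sqrt\mu+O(L/\sigma)$ to $\Tr R$ and $O(1/\mu)$ to
$\Tr R^2$.

Let $\lambda=\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues, and let
$w=w_1,w_2,\dots$ be the squared moduli of the coordinates of the new row in an
eigenbasis. If $\lambda+\Delta>E$, then $\Delta\ge L\sigma\ge w\sqrt{\mu/m}$.
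Otherwise the secular equation $1=\sum_jw_j/(\lambda+\Delta-\lambda_j)$ and
\eqref{eq:hw} give, outside probability $Ce^{-cL}$,
\[
 \frac w\Delta\le1-\sum_{j\ge2}\frac{w_j}{E-\lambda_j}
 \le\sqrt{m/\mu}+CL/\sigma.
\]
Thus $\Delta\ge w\sqrt{\mu/m}-CwL\sigma\ell/m$. We have shown that
$\Prob(e>CL^2\ell/m)\le Ce^{-cL}$. Integrate this bound over
$L\le p^{1/100}$, and use $e\le w\ell^2/m$ on the remaining event.
\end{proof}

\begin{prop}[Gaussian excursions in a cell]\label{prop:gcell}
Let $\cC$ be the set of shapes in a cell of the box with corner $(q,p)$, where
$q\ge p\ge t^{800}$. Uniformly as $t\to\infty$,
\[
 \Prob\big(\max_{\cC}\chi\ge t\big)\le e^{-(2\beta/3-o(1))t^{3/2}},\qquad
 \Prob\big(\min_{\cC}\chi\le-t\big)\le e^{-(\beta/24-o(1))t^3}.
\]
\end{prop}
\begin{proof}
Put $D=\lambda-\mu$ and $k=t^4$. The scale $\sigma$ varies by a factor $1+o(1)$
on $\cC$. By concavity, adding a row increases $\mu$ by at most $\sqrt{\mu/m}$.
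The variables $w$ of successive steps are independent, have mean one, and have
exponential tails. Sum Lemma~\ref{lem:step} over the added rows, and then, by
transposition, over the added columns. For $z\le z'$ coordinatewise in $\cC$ we
obtain
\[
 \|(D(z)-D(z'))_+\|_k\le Ck^2\sigma\sqrt{d(z,z')}.
\]

Partition $\cC$ into $O(\theta^{-2})$ lattice rectangles of $d$-diameter at
most $\theta$. Consider one of them, with extreme corners $z^-\le z^+$, and
bisect both sides repeatedly. At level $i$ there are at most $4^i$ rectangles.
The upper corner of each lies below that of its parent, at distance
$O(\theta2^{-i})$. Therefore
\[
 \big\|\max_z(D(z)-D(z^+))_+\big\|_k
 \le C\sum_i4^{i/k}k^2\sigma\sqrt{\theta2^{-i}}\le Ck^2\sigma\sqrt\theta.
\]
Lower corners give the same bound for $\max_z(D(z^-)-D(z))_+$. With
$\theta=ck^{-4}$, both maxima are at most $\sigma$ outside probability
$2e^{-k}$. Apply Corollary~\ref{cor:tails} at the $O(t^{32})$ corners.
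\end{proof}

\subsection{Second-moment estimate}

\begin{prop}[Gaussian occurrences]\label{prop:gocc}
Let $\cZ\subset\cD(p,q)$ be nonempty, with $d(z,z')\ge1/2$ for distinct
members. Let $1\le L\le p^{1/100}$, let $I$ be an interval, and put
$\nu=\sum_{z\in\cZ}\Prob(\chi(z)\in I^{-2})$. Then
\[
 \Prob(\cA_W(I))\ge\frac\nu{\nu+CL^2\log(2|\cZ|)}-C|\cZ|e^{-cL}.
\]
\end{prop}
\begin{proof}
Bidiagonalize the matrices $W_z$ from independent starting vectors. Let $f^z$
be the indicator of $\{\chi^{(k)}(z)\in I^{-1}\}$, with
$k=\lceil L^2\ell\rceil$. It is determined by the adaptive linear queries
$W_zv_j$ and $W_z^*u_j$ for $j\le k$, which may be orthogonalized. They reveal
a subspace of real dimension at most $\beta k(m+n)$. The procedure is
equivariant under left and right multiplication by orthogonal matrices if
$\beta=1$, and by unitary matrices if $\beta=2$. This action is irreducible
over $\R$. Hence $\E P$ is scalar, and $\|\E P\|\le2k/n$. By
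Lemma~\ref{lem:reveal}, the chaos components of $\E[f^z\mid W]$ satisfy
\[
 \|f^z_r\|_2^2\le CrL^2p^{-2/3}\|f^z\|_2^2.
\]
They are invariant under both multiplications.

Let $z\ne z'$ and $\eta=p^{-1/3}d(z,z')$. Suppose, for instance, that
$m-m'=\eta q$. Then $f^{z'}_r$ depends only on the first $m'$ rows, and
Lemma~\ref{lem:delete} gives
\[
 |\E f^z_rf^{z'}_r|\le e^{-\eta\min(r,p)/14}\|f^z_r\|_2\|f^{z'}_r\|_2.
\]
The same bound holds if the columns realize the distance. Use the revealment
bound for $r\le p$ and Cauchy--Schwarz for $r>p$. This yields
\begin{align*}
 |\Cov(f^z,f^{z'})|
 &\le\big(CL^2p^{-2/3}\eta^{-2}+e^{-\eta p/14}\big)\|f^z\|_2\|f^{z'}\|_2\\
 &\le CL^2d(z,z')^{-2}\big(\E f^z+\E f^{z'}\big).
\end{align*}
By separation, $\sum_{z'\ne z}d(z,z')^{-2}\le C\log(2|\cZ|)$. Thus
$F=\sum_zf^z$ has $\Var F\le CL^2\log(2|\cZ|)\E F$. Use
$\Prob(F>0)\ge(\E F)^2/\E F^2$, and pass between $\chi^{(k)}$ and $\chi$ by
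Lemma~\ref{lem:one}.
\end{proof}

\section{Row replacement and comparison}\label{sec:comp}

Fix $\delta=10^{-2}$ and $\kappa=10^{-4}$. For $p\le q$, put
$T=(pq)^{1/4}p^{-\delta}$. Call an entry of $X_{(2q,2p)}$ \emph{large} if its
modulus exceeds $T$. Let $\Omega_{p,q}$ be the event that the large entries lie
in distinct rows and in distinct columns, and have moduli at most
$(pq)^{1/4}/100$. A union bound and $pq\Prob(\xi>T)\le Cp^{4\delta}$ give
\begin{equation}\label{eq:omega}
 \Prob(\Omega_{p,q}^c)\le4pq\,\Prob(10^8\xi^4>pq)
 +Cp^{8\delta-1}T^4\Prob(\xi>T).
\end{equation}
This tends to zero as $p\to\infty$, uniformly in $q\ge p$.

\begin{prop}[Comparison with relative error]\label{prop:comp}
Let $p$ be sufficiently large, $q\ge p$, and $\cZ\subset\cD(p,q)$ with
$|\cZ|\le p^{10}$. Let $I$ be an interval whose finite endpoints lie in
$[-p^\kappa,p^\kappa]$. Then
\begin{align*}
 \Prob(\cA_X(I)\mid\Omega_{p,q})&\le2\Prob(\cA_W(I^{+5}))+e^{-p^\kappa},\\
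 \Prob(\cA_X(I)\mid\Omega_{p,q})&\ge(1-p^{-\kappa})\Prob(\cA_W(I^{-5}))
 -e^{-p^\kappa}.
\end{align*}
\end{prop}

Throughout $\cD(p,q)$ we have $s^2\asymp pq$ and $\sigma^2\asymp qp^{-1/3}$. We
first record the estimates for a single row.

\begin{lem}[Quadratic forms]\label{lem:forms}
Let $g$ be a standard Gaussian vector of length $2p$. Let $x$ have independent
coordinates with the same first and second moments as those of $g$, and with
$|x_i|\le2T$ and $\E|x_i|^4\le C$. Let $A,B,D$ be positive semidefinite, with
Hilbert--Schmidt norms $O(1/\sigma)$ and entries $O(1/s)$. Put
$\zeta_A=x^*Ax-\Tr A$, and let $\E'$ denote the difference between the
expectations for $x$ and for $g$. Then
\[
 |\E'\zeta_A\zeta_B|\le C\Tr A/s,\qquad
 |\E'\zeta_A\zeta_B\zeta_D|\le Cp^{-2\delta}/q.
\]
For both vectors, and for large $p$,
\[
 \E\zeta_A^4\le Cp^{-2\delta}/q,\qquad
 \Prob(|\zeta_A|>Cp^{-\delta/3})\le q^{-2}e^{-p^{\delta/4}}.
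\]
\end{lem}
\begin{proof}
The first bound follows from
$\E'\zeta_A\zeta_B=\sum_iA_{ii}B_{ii}\E'|x_i|^4$. For the second, expand in
cumulants of the coordinates, as a sum over connected partitions of the six
indices. Pairings cancel in $\E'$. Cumulants of orders three and four are
bounded, and those of order six are $O(T^2)$. Up to permutations of the
matrices, the remaining terms are bounded by constant multiples of
\begin{gather*}
 T^2\sum_iA_{ii}B_{ii}D_{ii}\le\frac{CT^2p}{s^3},\qquad
 \sum_{i,j}A_{ii}|B_{ij}|D_{jj}\le\frac{Cp}{s^2\sigma},\\
 \frac1s\sum_{i,j}|B_{ij}D_{ij}|\le\frac C{s\sigma^2}.
\end{gather*}
Each is $O(p^{-2\delta}/q)$.

The diagonal part of $\zeta_A$ has fourth moment at most
$C(\sum A_{ii}^2)^2+CT^4\sum A_{ii}^4\le Cp^{-4\delta}/q$. By two applications
of Burkholder's inequality, the off-diagonal part has fourth moment at most
$C\|A\|_{\HS}^4\le Cp^{-1/3}/q$.

Finally, let $Z=|A^{1/2}x|$. We have $\E Z^2=\Tr A\le C\sqrt{p/q}$. Apply
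\eqref{eq:tal} with $U=Cp^{-\delta}$ and $V=CU(p/q)^{1/4}$ to obtain
\[
 \Prob(|Z-\E Z|\ge u)\le C\exp\big(-cup^\delta\log(1+cu(q/p)^{1/4})\big).
\]
In particular $\Var Z\le Cp^{-\delta}$. At $u=p^{-\delta/3}$ the exponent has
modulus at least $cp^{\delta/3}$, and at least $cp^{2\delta/3}\log q$ when
$q\ge p^2$. Since $\zeta_A=Z^2-(\E Z)^2-\Var Z$, the last bound follows for
$x$. For $g$, use the Gaussian concentration bound $2e^{-cu^2\sigma}$ instead.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
\noindent\textbf{Step 1. Large entries.}
Outside probability $e^{-p^\delta}$ there are at most $p^{5\delta}$ large
entries, by Chernoff's bound. Condition on their positions and values,
consistently with this bound and with $\Omega_{p,q}$. The other entries remain
independent. Their means are $O(T^{-3})$, and their real covariance matrices
have changed by $O(T^{-2})$. Restore the first two moments of each of them by a
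real-affine map, keep the large entries, and call the result $\widehat X$.

The difference $X-\widehat X$ is a deterministic matrix with entries
$O(T^{-3})$, plus $T^{-2}$ times a matrix of independent centered entries that
are $O(T)$ and have bounded fourth moments. By Lata\l a's theorem and
\eqref{eq:tal}, outside probability $Ce^{-cp^\delta}$,
\[
 \|X-\widehat X\|\le C\sqrt{pq}\,T^{-3}+C\sqrt q\,T^{-2}\le Cp^{-1/2+3\delta}.
\]
Changing a threshold $t=O(p^\kappa)$ by one moves $\sqrt{\mu+t\sigma}$ by at
least $cp^{-1/6}$. Hence passing between $X$ and $\widehat X$ costs a margin of
one in $I$.

Call a row \emph{exceptional} if it contains a large entry. For $z=(m,n)$ in
$\cZ$, let $V$ consist of the $r\le p^{5\delta}$ exceptional rows of
$\widehat X_z$. Its large entries form a matrix of norm at most
$(pq)^{1/4}/100$. For the remaining part $V'$, the matrix $\E V'V'^*$ is
diagonal and at most $nI$, and every entry of $V'V'^*$ has variance $O(n)$.
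Thus $\E\|V'\|\le\sqrt n+Cr$. By \eqref{eq:tal}, outside probability
$Ce^{-cp^\delta}$ we have, for all $z\in\cZ$,
\begin{equation}\label{eq:V}
 \|V\|\le\sqrt n+(pq)^{1/4}/50.
\end{equation}
Condition on exceptional rows with this property. Let $Y$ be obtained from
$\widehat X$ by replacing all other rows with those of $W$.

\smallskip\noindent\textbf{Step 2. The Gaussian endpoint.}
Put $\Lambda=p^{2\kappa}$. For $z\in\cZ$ let $E=\mu+\Lambda\sigma$ and
$R^Y=(E-Y_z^*Y_z)^{-1}$, and similarly for other arrays. We claim that there is
$C_1\ge1$ such that, outside probability $e^{-c\Lambda}$, for all $z\in\cZ$,
\begin{equation}\label{eq:endpoint}
 \begin{gathered}
 |\chi^Y-\chi^W|\le1,\qquad |\chi^W|\le\Lambda/4,\qquad \Tr R^Y\le0.6,\\
 \sigma^2\Tr(R^Y)^2\le C_1,\qquad s\max_iR^Y_{ii}\le C_1.
 \end{gathered}
\end{equation}
Apply Lemma~\ref{lem:one} with $L=\Lambda/4$. Let $H_0$ be the Gram matrix of
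the nonexceptional rows of $W_z$, and put $R_0=(E-H_0)^{-1}$. Since
$0\le R_0\le R^W$, it inherits the upper bounds in that lemma. The eigenvectors
of $H_0$ are Haar distributed. Write a uniform unit vector as $g/|g|$ and apply
\eqref{eq:hw}. For each fixed unit vector $y$, outside probability
$Ce^{-cp^\delta}$,
\[
 |y^*R_0y-n^{-1}\Tr R_0|\le\frac{Cp^\delta}{n\sigma},\qquad
 y^*R_0^2y\le\frac{Cp^\delta}{n\sigma^2}.
\]
Note that $s/(n\sigma)\asymp p^{-1/3}$. Coordinate vectors give
$(R_0)_{ii}\le C/s$. The right singular vectors of $V$, with polarization and
\eqref{eq:V}, give
\[
 \|VR_0V^*\|\le\Big(\frac{10}9+o(1)\Big)\frac{\|V\|^2}{\sqrt{n\mu}}\le\frac23,
 \qquad \Tr VR_0^2V^*\le\frac{Cp^{6\delta-1/3}}\sigma.
\]
Consequently $V^*V\le\frac23(E-H_0)$, so $0\le R^Y\le3R_0$. The identity
\[
 R^Y-R_0=R_0V^*(I-VR_0V^*)^{-1}VR_0
\]
shows that $R^Y-R_0$ is positive semidefinite with trace at most
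$p^{-1/4}/\sigma$. The rows of $W$ at the exceptional positions are independent
of $H_0$ and satisfy \eqref{eq:V} outside probability $e^{-cp}$. So the same
holds for $R^W-R_0$. Since $\sigma\|R\|=1/(\Lambda-\chi)$, all of
\eqref{eq:endpoint} follows.

\smallskip\noindent\textbf{Step 3. The observable.}
Let $J=\lceil\Lambda^2\rceil$. For an array with $\lambda(z)<E$, define
\[
 \widetilde\chi=\Lambda-\big(\Tr(\sigma R)^J+(2\Lambda)^{-J}\big)^{-1/J}.
\]
Then $\widetilde\chi=\max(\chi,-\Lambda)+O(\Lambda^{-1}\log p)$. Let $S'$ be
the sum, over all $z\in\cZ$ and all $i$, of the \emph{barrier weights}
\[
 e^{\Lambda(\widetilde\chi-\Lambda/2)},\qquad e^{\Lambda(\Tr R-0.7)},\qquad
 e^{\Lambda(\sigma^2\Tr R^2-2C_1)},\qquad e^{\Lambda(sR_{ii}-2C_1)}.
\]
Let $S''$ be the sum of the \emph{target weights}
$e^{\Lambda(1-(\widetilde\chi-t)^2)}$, over $z\in\cZ$ and integers
$t\in I^{+1/2}\cap[-2\Lambda,2\Lambda]$. If $\lambda(z)\ge E$ for some $z$, set
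$S'=\infty$ and $S''=0$. There are at most $p^{12}$ weights. The sum $S'$ does
not decrease when a zero row is replaced by any other row.

Fix a smooth concave nondecreasing $\psi\colon[0,\infty]\to[0,1]$ with
$\psi(0)=0$ and $\psi=1$ on $[1,\infty]$. For every array,
\begin{equation}\label{eq:sandwich}
 \ind_{\cA(I)}\le\psi(S'+S'')\le\ind_{\cA(I^{+3})}+\psi(S')+e^{-\Lambda}.
\end{equation}
This is clear if $S'\ge1$. Otherwise some target weight is at least one on
$\cA(I)$, while off $\cA(I^{+3})$ all of them are at most $e^{-4\Lambda}$.

We shall prove, for $S=S'$ and for $S=S'+S''$, that
\begin{equation}\label{eq:relative}
 \E\psi(S(\widehat X))\le(1+3p^{-\delta})\E\psi(S(Y))+e^{-p^{\delta/5}},
\end{equation}
and that the same holds with $\widehat X$ and $Y$ interchanged. This implies
the proposition. Indeed, \eqref{eq:endpoint} gives
$\E\psi(S'(Y))\le e^{-c\Lambda}$, and \eqref{eq:relative} transfers this bound
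to $\widehat X$. Then \eqref{eq:sandwich} and \eqref{eq:relative} compare
$\cA_{\widehat X}$ with $\cA_Y$ in both directions, with a margin of three.
Steps 1 and 2 add a margin of one each.

\smallskip\noindent\textbf{Step 4. Dependence on one row.}
Replace the nonexceptional rows one at a time. Condition on all rows except the
one being replaced. Write $S(x)$ for the value of $S$ when that row is $x^*$.
If $S'(0)\ge1$, then $\psi(S(x))=1$ for all $x$, by monotonicity. We may thus
assume $S'(0)<1$. The resolvents at $x=0$ then satisfy
\[
 \|R\|\le\frac2{\Lambda\sigma},\qquad \Tr R\le0.7,\qquad
 \|R\|_{\HS}\le\frac C\sigma,\qquad R_{ii}\le\frac Cs.
\]
Put $\rho=\max(\|R\|,(2\Lambda\sigma)^{-1})$. We call
\[
 A_j=\rho^{-j}R^{j+1}\quad(1\le j\le J),\qquad sRe_ie_i^*R\quad(1\le i\le n)
\]
the \emph{numerator matrices}. Each satisfies $0\le A\le CR$ and
$\Tr A\le C\Lambda/\sigma$. After padding by zeros, Lemma~\ref{lem:forms}
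applies to them and to $R$.

Consider a shape containing the row. As long as $x^*Rx<1$, its resolvent
becomes $R_x=R+Rxx^*R/(1-x^*Rx)\ge0$. Put $w_A=x^*Ax/(1-x^*Rx)$. The quantity
$sR_{ii}$ changes by the corresponding $w_A$. For $l\le J$, expanding the power
gives
\[
 \Tr R_x^l-\Tr R^l=\rho^lP_l(w_{A_1},\dots,w_{A_l}),
\]
where $P_l$ is a polynomial with nonnegative coefficients and
$P_l(u,\dots,u)=(1+u)^l-1$.

For a weight $\omega$, write $\omega(x)/\omega(0)=1+\phi_\omega$. Then
$\phi_\omega$ is a function of at most $J$ numerators $x^*Ax$ and of $\zeta_R$,
and it vanishes when the numerators do. It extends holomorphically to the
polydisc of radius $\varrho=\Lambda^{-4}$ in these variables, with
$|\phi_\omega|\le1/2$. To see this, note that $|w_A|\le4\varrho$ on the
polydisc. The quantity $\Tr(\sigma R)^J+(2\Lambda)^{-J}$ is at least
$(\sigma\rho)^J$, so its relative change is $O(J\varrho)$. Hence
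$\widetilde\chi$ changes by $O(\Lambda\varrho)$, and the exponent of every
weight changes by $O(\Lambda^3\varrho)=o(1)$.

\smallskip\noindent\textbf{Step 5. Matching moments.}
Let $\cG$ be the event that $|\zeta_A|\le Cp^{-\delta/3}$ for all these
resolvents and numerator matrices. For either law of the row,
$\Prob(\cG^c)\le q^{-2}e^{-p^{\delta/5}}$. On $\cG$, all variables are
$o(\varrho)$. There $S(x)=S(0)(1+\Delta)$, where $\Delta$ is a convex
combination of the $\phi_\omega$ with coefficients independent of $x$. Since
$\psi$ is constant on $[1,\infty)$ and $\psi(u)\ge\min(u,1)$, Taylor's formula
gives on $\cG$
\begin{equation}\label{eq:taylor}
 \psi(S(x))=\psi(S(0))\big(1+c_1\Delta+c_2\Delta^2+c_3\Delta^3
 +O(\Delta^4)\big),
\end{equation}
with bounded $c_i$ independent of $x$. By the Schwarz lemma, $|\phi_\omega|$ is
at most $\varrho^{-1}$ times its largest numerator. Jensen's inequality and
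Lemma~\ref{lem:forms} therefore give
$\E\Delta^4\ind_{\cG}\le C\Lambda^{20}p^{-2\delta}/q$.

The lower powers of $\Delta$ are convex combinations of products $F$ of one,
two, or three functions $\phi_\omega$. Let $F_3$ be the cubic Taylor polynomial
of $F$ in the centered variables $\zeta_A,\zeta_R$. By Cauchy's estimates it
has $O(J^3)$ coefficients, each $O(\varrho^{-3})$, and
\[
 |F\ind_{\cG}-F_3|\le C\Lambda^{18}\Big(\ind_{\cG^c}+\sum\zeta^4\Big),
\]
where the sum has $O(J)$ terms. We now estimate $\E'F_3$ by
Lemma~\ref{lem:forms}. Constant and linear terms cancel. A cubic monomial
contributes $O(p^{-2\delta}/q)$. A quadratic monomial involving a numerator
contributes $O(\Lambda/(\sigma s))=O(\Lambda p^{-1/3}/q)$. A monomial
$\zeta_R\zeta_{R'}$ in two resolvents contributes $O(1/q)$. Its coefficient,
however, is $O(\varrho^{-3}\Lambda/\sigma)$, because $F$ vanishes with the
numerators and their means are $O(\Lambda/\sigma)$. Altogether,
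$|\E'F\ind_{\cG}|\le C\Lambda^{20}p^{-2\delta}/q$.

For either law, $\E\psi(S(x))\ge\psi(S(0))/4$. Moreover,
$\Lambda^{20}=o(p^\delta)$. By \eqref{eq:taylor}, the expectations
$\Phi,\Phi'$ of $\psi(S)$ before and after one replacement satisfy
\[
 |\Phi-\Phi'|\le p^{-\delta}q^{-1}\min(\Phi,\Phi')+Cq^{-2}e^{-p^{\delta/5}}.
\]
Iterating over at most $2q$ rows proves \eqref{eq:relative} in both directions.
\end{proof}

\section{Tail bounds on cells}\label{sec:cells}

A cell may contain more shapes than any power of $p$. We therefore pass to a
grid before applying the comparison.

\begin{prop}[Excursions in a cell]\label{prop:cell}
Let $\cC$ be the set of shapes in a cell of the box with corner $(q,p)$, where
$q\ge p$. Uniformly as $t\to\infty$ with $t\le p^{\kappa/4}$,
\begin{align*}
 \Prob\big(\max_{\cC}\chi^X\ge t,\ \Omega_{p,q}\big)
 &\le e^{-(2\beta/3-o(1))t^{3/2}},\\
 \Prob\big(\min_{\cC}\chi^X\le-t,\ \Omega_{p,q}\big)
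 &\le e^{-(\beta/24-o(1))t^3}.
\end{align*}
\end{prop}
\begin{proof}
If $q\le p^4$, combine Propositions~\ref{prop:comp} and \ref{prop:gcell}. When
$p=q$, treat the shapes with $m<n$ by transposition. The error
$e^{-p^\kappa}$ is negligible because $t^3=o(p^\kappa)$.

Let $q>p^4$. Choose $O(p^3)$ values of $m$, including the two extreme ones in
the cell, with gaps at most $r=q/p^3$. Fix a shape $z=(m,n)$ and a unit top
eigenvector $v$ of $X_z^*X_z$. Let $w_i$ be the squared moduli of the products
of the subsequent rows with $v$. For $k\le r$,
\[
 \lambda(m+k,n)\ge\lambda(m,n)+\sum_{i\le k}w_i,\qquad
 \mu(m+k,n)=\mu(m,n)+k+o(\sigma).
\]
By \eqref{eq:lower}, with conditional probability at least $1-e^{-p}$, the
value of $\lambda-\mu$ never drops by $\sigma/2$ below its initial value in
these steps. Meanwhile $\sigma$ changes by a factor $1+O(p^{-3})$.

For the lower tail, apply this at each grid value. For the upper tail, apply it
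in each gap at the first $m$ with $\chi(m,n)\ge t$, which is a stopping time.
Outside probability $Cp^4e^{-p}$, an excursion beyond $\pm t$ forces an
excursion beyond $\pm(t-1)$ at one of the $O(p^4)$ grid shapes. The two
propositions apply to that family.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
Number the visited cells $\cC_1,\cC_2,\dots$ in order of first visit. For large
$j$, the smaller corner coordinate $p$ of the box containing $\cC_j$ satisfies
\begin{equation}\label{eq:size}
 \log j\le(2p)^{c_0}.
\end{equation}
This ensures the size conditions in all the results used below.

\smallskip\noindent\textbf{Step 1. Upper bounds.}
Attach to each box the event $\Omega_{p,q}$, for the transposed array if
necessary. The bounds \eqref{eq:omega} are summable over the visited boxes.
Indeed, for fixed $p$ the values $T^4$ form a geometric sequence, so
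$\sum_qT^4\Prob(\xi>T)\le2\E\xi^4$. The factor $p^{8\delta-1}$ is summable over
powers of two. For the first term, the number of visited boxes with $pq=2^i$ is
bounded in the first two cases of (a), and is at most $i+1$ in the third. The
respective moment assumptions give convergence. Hence, almost surely, only
finitely many of these events fail.

Fix $a>A_\beta$ and $b>B_\beta$. By Proposition~\ref{prop:cell} there is
$\epsilon>0$ such that, for large $j$, the probability that the event attached
to the box holds and that
\[
 \max_{\cC_j}\chi\ge a(\log j)^{2/3}\qquad\text{or}\qquad
 \min_{\cC_j}\chi\le-b(\log j)^{1/3}
\]
is at most $j^{-1-\epsilon}$. The cell of $z_N$ has index at most $K_N$, and
this index tends to infinity because $p_N\to\infty$. By Borel--Cantelli, almost
surely, for large $N$,
\begin{equation}\label{eq:outer}
 -bh_N^{1/3}<\chi_N<ah_N^{2/3}.
\end{equation}

\smallskip\noindent\textbf{Step 2. Occurrences in one box.}
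Let $N\to\infty$, along the subsequence in (b) if the entries are not
identically distributed. Write $K=K_N$ and $h=\log K$. Fix $a<a'$, and let $I$
be one of the intervals
\begin{equation}\label{eq:targets}
 \begin{aligned}
 &h^{2/3}[a,a'],&& 0<a<a'<A_\beta,\\
 &h^{1/3}[a,a'],&& a>-B_\beta,\quad 0\notin[a,a'].
 \end{aligned}
\end{equation}
Consider the first visited shape in each $\cC_j$ with $K/2<j\le K$. We show
that, with probability tending to one, $\chi\in I$ at one of these shapes.

Keep at least one eighth of them, all with the same orientation and with the
same parities of the two cell coordinates within their boxes. By transposition
we may assume $m\ge n$. Within each box, the retained shapes have $d$-distance
at least $1/2$. If the entries are identically distributed, number the occupied
boxes arbitrarily and put $r_i=0$.

Otherwise, sort the shapes further according to the corner coordinate $p$ and
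the residue of $\log_2q$ modulo $10\log_2p$. By (b) there are $K^{o(1)}$
classes. Keep the largest one. It has $K^{1-o(1)}$ shapes, in boxes with
corners $(q_i,p)$ satisfying $q_{i+1}\ge p^{10}q_i$. Put $r_1=0$ and
$r_i=2q_{i-1}$ for $i\ge2$.

For a retained shape $z=(m,n)$ in box $i$, delete the first $r_i$ rows of
$X_z$. Let $\chi'(z)$ be the edge variable of the resulting
$(m-r_i)$-by-$n$ matrix. Let $E_i$ be the event that $\chi'(z)\in I^{-1}$ for
one of the $k_i$ retained shapes in box $i$. By Corollary~\ref{cor:tails} there
is a fixed $\theta<1$ such that each corresponding Gaussian variable lies in
$I^{-8}$ with probability at least $K^{-\theta}$. Apply
Proposition~\ref{prop:gocc} with $L=h^2$, followed by
Proposition~\ref{prop:comp} and \eqref{eq:omega}. Uniformly in $i$,
\[
 \Prob(E_i)\ge(1-o(1))\frac{y_i}{1+y_i}-K^{-2},\qquad
 y_i=\frac{k_iK^{-\theta}}{Ch^5}.
\]
The sum $y=\sum_iy_i$ tends to infinity. According to whether some $y_i$
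exceeds $\sqrt y$, we obtain
\begin{equation}\label{eq:alt}
 \max_i\Prob(E_i)\ge1-o(1)\qquad\text{or}\qquad\sum_i\Prob(E_i)\ge c\sqrt y.
\end{equation}

\smallskip\noindent\textbf{Step 3. Different boxes.}
Suppose first that the entries are identically distributed. Let the binary
logarithms of the corners of boxes $i,j$ have maximum-norm distance $D\ge1$.
Say that their row coordinates are $u$ and $2^{-D}u$; columns are treated in
the same way. The event $E_i$ is symmetric in the first $u$ rows, while $E_j$
depends only on the first $2^{1-D}u$ rows. By the Hoeffding decomposition, as
in \cite{DKS}, conditioning a symmetric function of $u$ independent identically
distributed variables on $r$ of them retains at most a proportion $r/u$ of its
variance. Hence
\[
 |\Cov(\ind_{E_i},\ind_{E_j})|\le2^{(1-D)/2}\sqrt{\Prob(E_i)\Prob(E_j)}.
\]
Summation gives $\Var(\sum\ind_{E_i})\le C\sum\Prob(E_i)$. By \eqref{eq:alt}
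and Chebyshev's inequality, some $E_i$ occurs with probability tending to one.

In the other case the events $E_i$ depend on disjoint sets of rows. They are
independent, and \eqref{eq:alt} gives the same conclusion. It remains to
restore the deleted rows. The event that $i$ is the largest index for which
$E_i$ occurs is independent of the first $r_i$ rows. The Gram matrix $H$ of
$X_{(r_i,2p)}$ satisfies $\E\|H-r_iI\|_{\HS}^2\le Cp^2r_i$. With conditional
probability at least $1-Cp^{-2}$, therefore,
\[
 \|H-r_iI\|\le p^2\sqrt{r_i}=o(\sigma).
\]
Restoring the rows then increases both $\lambda$ and $\mu$ by $r_i+o(\sigma)$.
It changes $\sigma$ by a factor $1+O(p^{-10})$. Thus $\chi'(z)\in I^{-1}$
implies $\chi(z)\in I$.

\smallskip\noindent\textbf{Step 4. Endpoints and cluster sets.}
Events whose probabilities tend to one occur infinitely often almost surely. At
the first-visit times $N'$ used in Step 2, we have $h_{N'}=h+O(1)$. For each
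rational choice in \eqref{eq:targets}, the interval $[a,a']$ therefore contains
a cluster point of the corresponding normalized sequence, almost surely. The
two cluster sets are closed, so they contain $[0,A_\beta]$ and
$[-B_\beta,\infty)$. The reverse inclusions and both endpoint identities follow
from \eqref{eq:outer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_0=2/c_0$. By Lemma~\ref{lem:length} it suffices to check the hypotheses
of Theorem~\ref{thm:shapes}. Clearly $K_N\to\infty$, and (a) holds. If
$M_N\ge N$, then $\log K_N\le\log N\le p_N^{c_0}$ for large $N$. If $M_N<N$,
then $K_N\le CM_N^{1/3}\log N$ by \eqref{eq:h}, so for large $N$
\[
 \log K_N\le C+\log M_N+M_N^{c_0/2}\le p_N^{c_0}.
\]
Since $p_N\to\infty$ and $p_N\le N$, there are infinitely many $N$ with
$p_{2N}\le p_N^2$. For these, $K_{2N}\ge cp_N^{1/3}\ge cp_{2N}^{1/6}$. This
gives (b).
\end{proof}

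\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In the first case $\sum_NM_N\Prob(|x_{11}|^2>AN)=\infty$ for every $A$. By the
second Borel--Cantelli lemma, the last column contains an entry with
$|x_{iN}|^2>AN$ for infinitely many $N$. Since $\mu\asymp N$ and
$\sigma\asymp N^{1/3}$, the assertion follows.

In the second case let $2^k\le N<2^{k+1}$ and $m=M_{2^{k+1}}=o(\log k)$. Fix a
unit vector $y$ of length $m$. By Bernstein's and Doob's inequalities,
\[
 \max_{N<2^{k+1}}\big||y^*X_{(m,N)}|^2-N\big|\le C\sqrt{2^k\log k}
\]
outside probability $k^{-3}$. The unit sphere has a $1/4$-net with $k^{o(1)}$
points. Hence $\lambda(M_N,N)=N+O(\sqrt{N\log\log N})$ almost surely, and
\[
 \chi_N=O\big(M_N^{1/6}\sqrt{\log\log N}\big)=o\big((\log\log N)^{2/3}\big).
\]
Finally, $h_N\ge\log\log N$ by \eqref{eq:h}.
\end{proof}

\appendix
\section{The bidiagonal model}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
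We may assume that $L$, and hence $n$, is large. Every event discarded below
has probability at most $Ce^{-cL}$. For $y\in\R^n$, extended by zero, put
$(By)_j=a_jy_j+b_jy_{j+1}$ and $(\nabla y)_j=y_{j+1}-y_j$. Then
\begin{gather*}
 \sigma Q(y):=\mu|y|^2-|By|^2
 =\sum_{j\ge1}a_jb_j(\nabla y)_j^2+\sum_{j\ge1}V_jy_j^2,\\
 V_j=\mu-a_j^2-b_{j-1}^2-a_jb_j-a_{j-1}b_{j-1}.
\end{gather*}
The minimum of $Q$ over unit vectors is $-\chi$. Over unit vectors supported in
$[1,k]$ it is $-\chi^{(k)}$. A superscript $\circ$ refers to the deterministic
values $a_j^\circ=\sqrt{m-j+1}$ and $b_j^\circ=\sqrt{n-j}$. We have
$V_1^\circ\ge s$ and $V_j^\circ\ge sj/(2n)$. Also $a_j^\circ b_j^\circ\ge s/2$
for $j\le n/2$. For larger $j$, the potential term controls the gradient. By
\eqref{eq:scales},
\begin{equation}\label{eq:energy}
 Q^\circ(y)\ge c\,\cE(y),\qquad
 \cE(y)=\ell^2\sum_{j\ge0}(\nabla y)_j^2+\sum_j\frac j\ell\,y_j^2.
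\end{equation}

\smallskip\noindent\textbf{Step 1. A form bound.}
We claim that, for all $y$,
\begin{equation}\label{eq:form}
 |Q(y)-Q^\circ(y)|\le\tfrac1{10}Q^\circ(y)+\tfrac L2|y|^2.
\end{equation}
The entries of $\Xi=B-B^\circ$ are independent and uniformly sub-Gaussian.
Those in row $j$ have means $O((n-j+1)^{-1/2})$. We may assume that all are at
most $n^{1/100}$ in modulus. In
\[
 Q^\circ(y)-Q(y)=\sigma^{-1}\big(2\langle B^\circ y,\Xi y\rangle
 +|\Xi y|^2\big),
\]
the last term and the means contribute $o(1)(\cE(y)+|y|^2)$. The rest is a sum
of four expressions $\sqrt\ell\sum_j\eta_jy_{j+i}y_{j+i'}$, with
$i,i'\in\{0,1\}$. In each, the $\eta_j$ are independent, centered, and
uniformly sub-Gaussian.

Divide the indices into blocks of length $\lceil\ell\rceil$, numbered
$r=0,1,\dots$. Let $\sqrt\ell\,G_r$ be the largest modulus of a partial sum of
the $\eta_j$ in block $r$. The $G_r$ are uniformly sub-Gaussian. Write
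$|\cdot|_r$ for the norm on the block enlarged by two sites. Summation by parts
bounds the contribution of the block by
\[
 CG_r\big(|y|_r^2+\ell|y|_r|\nabla y|_r\big)
 \le\theta\ell^2|\nabla y|_r^2+C_\theta(1+G_r^2)|y|_r^2.
\]
For a fixed small $\theta$ we may assume that $C_\theta(1+G_r^2)\le\theta(L+r)$
for all $r$. Summing over the blocks and using \eqref{eq:energy} proves
\eqref{eq:form}.

\smallskip\noindent\textbf{Step 2. Localization.}
A normalized smooth bump on $[\ell,2\ell]$ has $Q^\circ\le C$. Hence
\eqref{eq:form} gives $|\chi|\le L$. It also shows that the minimizers for
$\chi$ and for $\chi^{(k)}$ have $\cE\le CL$. Let $y$ be the former. Let
$\varphi$ equal one on $[0,k/2]$, decrease linearly to zero at $k$, and vanish
afterwards. The eigenvalue equation gives
\[
 Q(\varphi y)+\chi|\varphi y|^2
 =\sigma^{-1}\sum_ja_jb_j(\nabla\varphi)_j^2y_jy_{j+1}\le CL^{-4}.
\]
Also $|\varphi y|^2\ge1-C/L$. Thus $0\le\chi-\chi^{(k)}\le1$.

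\smallskip\noindent\textbf{Step 3. Coupling.}
Let $\Gamma$ be a chi variable with $\nu$ degrees of freedom. By Stirling's
formula, the density of $\sqrt2(\Gamma-\sqrt\nu)$ at $|u|\le\nu^{1/7}$ is the
normal density times $1+O((1+|u|^3)\nu^{-1/2})$. Quantile coupling therefore
provides independent standard normal variables $g_j,g_j'$, $j\le k$, with
\[
 a_j=a_j^\circ+\frac{g_j}{\sqrt{2\beta}}+O(n^{-0.47}),\qquad
 b_j=b_j^\circ+\frac{g_j'}{\sqrt{2\beta}}+O(n^{-0.47}),
\]
on the event that $|g_j|,|g_j'|\le n^{1/100}$ for all $j$. On this event
$a_jb_j=s(1+O(n^{-0.4}))$ and $V_1\ge s(1-O(n^{-0.4}))$. For $2\le j\le k$,
\begin{align*}
 V_j=\frac{j\mu}s
 &-\frac{(2\sqrt m+\sqrt n)g_j+\sqrt n\,g_{j-1}}{\sqrt{2\beta}}\\
 &-\frac{\sqrt m\,g_j'+(2\sqrt n+\sqrt m)g_{j-1}'}{\sqrt{2\beta}}
 +O(\sqrt m\,n^{-0.47}).
\end{align*}
Choose a Brownian motion $\mathfrak b$ with
$\mathfrak b(j/\ell)=-(2\ell)^{-1/2}\sum_{i\le j}(g_i+g_i')$ for $j\le k$. Put
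$U(x)=x^2/2+2\beta^{-1/2}\mathfrak b(x)$. Summation gives
\[
 (\sigma\ell)^{-1}\sum_{i=2}^jV_i=U(j/\ell)+O(n^{-0.15}),\qquad j\le k.
\]
On $[0,L^2+1]$ we may assume that $|U|\le CL^4$, and that $U$ oscillates by
$O(n^{-0.15})$ over intervals of length $1/\ell$. Define
\[
 -\Theta_L=\inf\Big\{\int_0^{L^2}\big(f'^2-U\,(f^2)'\big):
 f\in H_0^1(0,L^2),\ \int f^2=1\Big\}.
\]

Suppose $y_j=\ell^{-1/2}f(x_j)$ on an equally spaced grid with
$x_j=j/\ell+O(1/\ell)$ and $x_{k+1}=L^2$. Summation by parts gives
\begin{align*}
 \sigma^{-1}\sum_{j\ge2}V_jy_j^2&=-\int U\,(f^2)'+O(n^{-0.15}\|f\|_{H^1}^2),\\
 |y|^2&=\int f^2+O(\ell^{-1}\|f\|_{H^1}^2).
\end{align*}
First interpolate the discrete minimizer linearly on $x_j=jL^2/(k+1)$. Then
$\|f\|_{H^1}^2\le CL$, and the gradient terms together with $V_1y_1^2/\sigma$
are at least $\int f'^2-o(1)$. Thus $\Theta_L\ge\chi^{(k)}-o(1)$. Conversely, a
continuous near-minimizer has $\|f\|_{H^1}^2\le CL^8$. Sample it on
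$x_j=(j-1)L^2/k$, so that $y_1=0$. By Cauchy--Schwarz the gradient terms are at
most $\int f'^2+o(1)$. Since $L^8\le n^{0.08}$, we obtain
$\chi^{(k)}\ge\Theta_L-o(1)$. This proves part (1).

\smallskip\noindent\textbf{Step 4. Traces.}
The $j$th eigenvalue of $\cE(y)+|y|^2$ is at least $cj^{2/3}$. To see this for
$j\ge2$, put $\tau=(j-1)^{2/3}$ and cover the indices up to $\tau\ell$ by $j-1$
blocks of length at most $\lceil\ell/\sqrt\tau\rceil$. If $y$ sums to zero on
each block, the Poincar\'e inequality gives $\cE(y)\ge c\tau|y|^2$.

Let $H=B^{\mathsf T}B$ and $R^\circ=(\mu+\sigma-H^\circ)^{-1}$. We work in the
basis $(v_j)$, so that $R=(\mu+4L\sigma-H)^{-1}$. By \eqref{eq:energy} and
\eqref{eq:form},
\[
 \Tr(R^\circ)^2\le C\sigma^{-2},\qquad 0\le R\le\tfrac{10}9R^\circ.
\]
The matrix $B^\circ B^{\circ\mathsf T}$ is the Jacobi matrix of the Laguerre
polynomial $P=L_n^{(m-n)}$, which solves $xP''+(m-n+1-x)P'+nP=0$. For
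$g(x)=P'(x)/P(x)=\Tr(x-H^\circ)^{-1}$, this equation reads
\[
 (\sqrt x\,g-\sqrt n)^2
 =x\Tr(x-H^\circ)^{-2}+\big((\sqrt x-\sqrt n)^2-m-1\big)g.
\]
The right side is positive for $x\ge\mu+2$. By continuity from infinity,
$g<\sqrt{n/x}$ there. At $x=\mu+\sigma$ the right side is $O(\ell)$. Hence
\[
 \sqrt{n/\mu}-C/\sigma\le\Tr R^\circ\le\sqrt{n/\mu}.
\]
The upper bounds in part (2) follow.

For the lower bound, convexity of the trace of the inverse and
$\Xi^{\mathsf T}\Xi\ge0$ give
\[
 \Tr R\ge\Tr R^\circ-4L\sigma\Tr(R^\circ)^2
 +2\Tr\big((R^\circ)^2B^{\circ\mathsf T}\Xi\big).
\]
The last term is linear in the entries of $\Xi$. The coefficients of those in
row $j$ are $O(\sqrt m(d_j+d_{j+1}))$, where $d_j=((R^\circ)^2)_{jj}$. Since
$y_j^2\le C\min(1/\ell,\ell/j)(\cE(y)+|y|^2)$, we have
\[
 d_j\le\sigma^{-1}R^\circ_{jj}\le C\sigma^{-2}\min(1/\ell,\ell/j),\qquad
 \sum_jd_j\le C\sigma^{-2}.
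\]
The squares of the coefficients therefore sum to $O(\sigma^{-2})$. Splitting at
$j=n/2$ shows that the mean of this term is
$O(\sqrt m\,\sigma^{-2}\ell n^{-1/2})=O(1/\sigma)$. Sub-Gaussian concentration
bounds the term below by $-CL/\sigma$, which completes the proof.
\end{proof}

\end{document}
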